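\documentclass[aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\def\d{\partial}
\def\g{\gamma}
\def\e{\varepsilon}
\def\f{\varphi}
\def\R{{\mathbb R}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\Cb{\overline{C}}
\def\vb{\bar v}
\def\supp{{\rm supp}\,}
\def\dist{{\rm dist}}
\def\head#1{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\def\step#1#2{\bigskip\noindent(#1) {\it #2}\par\nobreak\medskip}

\begin{document}

\title{The Scope of the Method of Images for Diffusion-Convection with
Oblique Boundary Conditions in $N$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fokas and ben-Avraham solved the Dirichlet problem for isotropic diffusion
with convection in the $N$-dimensional orthant. Here the diffusion matrix is
arbitrary, the domain is any convex polyhedral cone, and each face carries a
Dirichlet or an oblique Robin condition. All problems of this class which,
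together with their adjoints, can be solved by images are determined. The
images are allowed to be general distributions outside the cone. Every such
problem is solved explicitly, by a finite sum over a reflection group. The
consistency condition of the Bethe ansatz is shown to be necessary but not
sufficient. The long-time asymptotics is computed for positive Robin
constants, and transition densities are obtained for families of reflected
Brownian motions attached to all finite Coxeter groups, with arbitrary drift.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far the multidimensional formula of Fokas and
ben-Avraham~\cite{FbA} can be extended. Their formula, obtained by the
transform method of~\cite{Fokas}, solves the Dirichlet problem for isotropic
diffusion with convection in an orthant. We allow mixed derivatives, oblique
Robin conditions and arbitrary convex polyhedral cones. It will be shown that
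solvability by images is decided by an elementary test on each pair of faces,
and that one formula solves all the problems which pass this test.

Bounded polyhedra and equations of higher order are not treated. We study the
following two initial-boundary value (IBV) problems, with real coefficients:
\begin{enumerate}
\item
The anisotropic diffusion-convection equation in the orthant,
\begin{subequations}
\label{orth}
\begin{eqnarray}
&&q_t=\sum_{i,l=1}^NA_{il}q_{x_ix_l}+\sum_{l=1}^N\alpha_lq_{x_l},\qquad
x_1,\dots,x_N>0,\quad t>0,\\
&&q(x,0)=q_0(x),\\
&&q=g_j\quad{\rm or}\quad\beta_jq-\sum_{l=1}^NR_{lj}q_{x_l}=g_j,\qquad x_j=0,
\end{eqnarray}
\end{subequations}
where $A$ is symmetric and positive definite, and $A_{jj}=R_{jj}=1$. The
problem of~\cite{FbA} has $A=I$ and Dirichlet data on every face.
\item
The heat equation in an open convex polyhedral cone $C\subset\R^N$, with faces
$\Sigma_j$ and inward unit normals $n_j$,
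\begin{subequations}
\label{cone}
\begin{eqnarray}
&&u_t=\Delta u,\qquad x\in C,\quad t>0,\\
&&u(x,0)=u_0(x),\\
&&P_j(\d)u=g_j,\qquad x\in\Sigma_j.
\end{eqnarray}
\end{subequations}
A face is either a {\em Dirichlet} face, with $P_j=1$, or an {\em oblique}
face, with
\[
P_j(k)=\g_j-v_j\cdot k,\qquad |v_j|=1,\qquad\kappa_j=v_j\cdot n_j>0.
\]
Neumann and ordinary Robin conditions have $v_j=n_j$.
\end{enumerate}
The first problem reduces to the second if we use $A^{-1/2}x$ as the space
variable and put $u=q\exp(\frac12\alpha\cdot A^{-1}x+\frac t4\alpha\cdot
A^{-1}\alpha)$. If $e_j$ are the coordinate vectors, this gives
\begin{equation}
\label{red}
n_j=A^{1/2}e_j,\qquad v_j=\frac{A^{-1/2}Re_j}{|A^{-1/2}Re_j|},\qquad
\g_j=\frac{\beta_j+\frac12\alpha\cdot A^{-1}Re_j}{|A^{-1/2}Re_j|}.
\end{equation}
The same substitution removes anisotropy and convection in any cone.

The two theorems stated below are proved in sections~II and~III. They are
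applied to the orthant in section~IV.

\head{The method of images}

Let $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. We say that the
problem~(\ref{cone}) is {\em solvable by images} if for every $y\in C$ there
is a distribution $f_y$ on $\R^N$, of at most exponential growth, such that
$f_y=\delta_y$ in a neighbourhood of $\Cb$ and
\begin{equation}
\label{def}
K(x,y,t)=(G_t*f_y)(x)
\end{equation}
satisfies the homogeneous boundary conditions. Exponential growth means that
$f_y/\cosh(c|x|)$ is tempered for some $c$. No assumption is made on the
number, the position or the shape of the images.

Let $s_j$ be the reflection in $\Sigma_j$. The {\em adjoint} problem has the
same Dirichlet faces and the same $\g_j$, and it has $v_j^*=-s_jv_j$. Its
kernel is the one which enters Green's formula.

\head{Multidimensional IBV problems}

Keller~\cite{Keller1} determined the domains in which point images solve the
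Dirichlet and Neumann problems. A plane boundary with a Robin
condition~\cite{Bryan} or an oblique condition~\cite{Keller2} requires a line
of images. In two dimensions, the transform method has been applied to oblique
conditions in the quarter plane~\cite{MF} and in the equilateral
triangle~\cite{DF}. Green's functions for general oblique directions in a
plane angle are studied in~\cite{GSV,Fr}.

The closest results in arbitrary dimension come from the Bethe ansatz. The
normal Robin problem in a chamber of a reflection group was solved by Gaudin,
Gutkin, and Heckman and Opdam~\cite{Gaudin,Gutkin,HO}. In the chamber
$x_1>\dots>x_N$, the oblique directions $v_j=e_j$ were treated by
Warren~\cite{Warren}, and $v_j\propto pe_j-(1-p)e_{j+1}$ by Sasamoto and
Spohn~\cite{SS}. For the stationary problem in a plane wedge, Dieker and
Moriarty~\cite{DM} found all cases in which the density is a finite sum of
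exponentials. To our knowledge, the solvable time-dependent problems have not
been classified, and no formula covering all of them was known. The Dirichlet
problem of~\cite{FbA} and the chamber problems just listed are particular
cases of what follows.

\head{The scope of the method}

An orthogonal map $w$ acts on functions, distributions and polynomials by
$(wf)(x)=f(w^{-1}x)$, and we write $\e(w)=\det w$. An {\em edge} is an
$(N-2)$-dimensional intersection $\Sigma_{ij}$ of two faces. The group
$W_{ij}$ generated by $s_i,s_j$ consists of reflections and rotations; the
identity counts as a rotation.

Suppose that both faces are oblique, and let a bar denote projection on the
plane of $n_i,n_j$. Let $\f_{ij}\in(0,\pi)$ be the angle between $\vb_i$ and
the ray of $\Sigma_i$ which issues from the edge in this plane, and put
\[
\mu_{ij}=-\cot\f_{ij}-\cot\f_{ji}.
\]
The edge is called {\em attracting} if $\mu_{ij}>0$, that is, if
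$\f_{ij}+\f_{ji}>\pi$. This is the condition for reflected Brownian motion in
the wedge to reach the corner~\cite{VW}. Passing to the adjoint replaces
$\f_{ij}$ by $\pi-\f_{ij}$.

\medskip\noindent
{\bf Theorem 1.} {\it The problem~(\ref{cone}) and its adjoint are both
solvable by images if and only if, at every edge $\Sigma_{ij}$,
\begin{itemize}
\item[\rm(I)] the dihedral angle is $\pi/m_{ij}$ for an integer
$m_{ij}\ge2$, and
\item[\rm(II)] either {\rm(A)} each of $P_i$, $P_j$ is invariant under some
reflection of $W_{ij}$, or {\rm(B)} $P_j=\rho P_i$ for a rotation
$\rho\in W_{ij}$.
\end{itemize}
If no edge is attracting, the adjoint can be omitted from this statement.}

\medskip
The consistency relation of the Bethe ansatz, Eq.~(\ref{YB}) below, also
permits $P_j=-\rho P_i$. These additional problems possess exact plane wave
solutions, and yet they fail the test.

\head{The solution}

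Under condition~(I), Coxeter's theorem~\cite{Coxeter} states that the $s_j$
generate a finite group $W$ with defining relations
$s_j^2=(s_is_j)^{m_{ij}}=1$, that the chambers $wC$ are disjoint and their
closures cover $\R^N$, and that the $n_j$ are linearly independent. In
particular, any two faces meet in an edge.

\medskip\noindent
{\bf Theorem 2.} {\it Assume {\rm(I)} and {\rm(II)}. There is a finite list
$X$ of functions $wP_j$, with $w\in W$ and $\Sigma_j$ oblique, such that for
each $j$ the reflection $s_j$ permutes $X$ after one copy of $P_j$ has been
removed. (Repetitions are allowed, and nothing is removed for a Dirichlet
face.) Let $D=\prod_{\ell\in X}\ell$. If $\eta\in\R^N$ satisfies
$\ell(\eta)>0$ for all $\ell\in X$, then an image kernel is
\begin{equation}
\label{kernel}
K(x,y,t)=\frac1{(2\pi i)^N}\int_{\eta+i\R^N}dk\,e^{k\cdot x+tk\cdot k}
\sum_{w\in W}\e(w)\frac{(wD)(k)}{D(k)}\,e^{-k\cdot wy}.
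\end{equation}
If all $\g_j>0$ one can take $\eta=0$. For arbitrary $\g_j$ the kernel is
given by Eqs.~(\ref{def}) and~(\ref{fy}). It is an entire function of the
distinct constants among the $\g_j$, hence it is the analytic continuation
of~(\ref{kernel}).

Let $u$ be a solution of~(\ref{cone}) which is $C^2$ up to the boundary and
grows at most exponentially, together with these derivatives. Let $h_{ij}$ be
its values on the attracting edges. Then, for $x\in C$,
\begin{eqnarray}
\label{rep}
u(x,t)&=&\int_Cdy\,K(x,y,t)u_0(y)\nonumber\\
&&+\int_0^td\tau\Big[\sum_{\rm oblique}\frac1{\kappa_j}\int_{\Sigma_j}Kg_j
+\sum_{\rm Dirichlet}\int_{\Sigma_j}(n_j\cdot\nabla_yK)g_j
+\sum_{\rm attracting}\mu_{ij}\int_{\Sigma_{ij}}Kh_{ij}\Big],
\end{eqnarray}
where in the bracket $K=K(x,y,t-\tau)$ and the data are evaluated at
$(y,\tau)$. Such a solution exists, with $h_{ij}=0$, whenever $u_0$ and $g_j$
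are smooth and have compact support in the interiors of $C$ and
$\Sigma_j\times(0,\infty)$.}

\medskip
For data of compact support, let $\hat Q(k,t)$ be the r.h.s.\ of~(\ref{rep})
with $K(x,y,t-\tau)$ replaced by $\exp(-k\cdot y-\tau k\cdot k)$, including
$\tau=0$ in the first term. Eqs.~(\ref{kernel}) and~(\ref{rep}) then give, as
a distribution in $x\in C$,
\begin{equation}
\label{spec}
u(x,t)=\frac1{(2\pi i)^N}\int_{\eta+i\R^N}dk\,
\frac{e^{k\cdot x+tk\cdot k}}{D(k)}\sum_{w\in W}\e(w)D(wk)\hat Q(wk,t).
\end{equation}
In the problem of~\cite{FbA} we have $D=1$, and the $2^N$ elements of $W$
correspond to the substitutions $k_j\to i\alpha_j-k_j$ used there.

The use of a differential operator, here $D(\d)$, to convert a boundary
condition into a Dirichlet condition goes back to work on sloping
beaches~\cite{Lewy,Stoker}. The construction of images by integrating along
rays is that of~\cite{Bryan,Keller2,Gutkin}. The main difficulty in the
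oblique case is to show that the images stay outside $C$, since nothing
prevents an individual term of~(\ref{kernel}) from placing sources inside it.
We show that these sources cancel, by treating the variables conjugate to the
$\g_j$ as additional times.

\head{The long-time asymptotics}

Suppose that $\g_j>0$ on every oblique face. Let $\nu$ be the number of
mirrors of $W$, and let $V(x)$ be the product of the $\nu$ linear forms which
define them. For fixed $x$ and $y$,
\begin{equation}
\label{asy}
K(x,y,t)=\frac1{(4\pi t)^{N/2}(2t)^{\nu}}
\left[\frac{|W|\,H(x)H^*(y)}{V(\d)V}+O(t^{-1})\right],\qquad
H=D(\d)^{-1}V,\quad H^*=D(-\d)V.
\end{equation}
Here $H$ is a polynomial, since the Taylor series of $1/D$ terminates when it
acts on $V$. The behaviour along rays is given at the end of section~III.

\section{The Necessity of the Conditions}

Throughout this section $f=f_y$ is an image distribution and $\Sigma_{ij}$ is
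an edge.

\step{a}{The reflection relation}

The function $U=P_j(\d)G_t*f$ is analytic in $x$ and vanishes on $\Sigma_j$,
hence on the whole hyperplane of $\Sigma_j$. Thus $U+s_jU$ solves the heat
equation with zero Cauchy data on this hyperplane. All its derivatives vanish
there, so it is zero. Letting $t\to0$ we find that
\begin{equation}
\label{odd}
P_j(\d)f\ \text{is odd under}\ s_j.
\end{equation}
Conversely, (\ref{odd}) implies the boundary condition on $\Sigma_j$.

Let $w=s_{j_1}\cdots s_{j_n}$ and $w_a=s_{j_1}\cdots s_{j_a}$, with $w_0=1$.
Applying $w_{a-1}$ to~(\ref{odd}) with $j=j_a$, and combining the results, we
obtain
\begin{equation}
\label{word}
\prod_{a=1}^n(w_aP_{j_a})(\d)\;wf=(-1)^n\prod_{a=1}^n(w_{a-1}P_{j_a})(\d)\;f.
\end{equation}

Suppose that the dihedral angle is not a submultiple of $\pi$. Then $W_{ij}$
contains a reflection $w$ whose mirror enters $C$. Take $y$ close to this
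mirror but not on it, so that $wy\in C$ and $wy\ne y$. Near $wy$ the r.h.s.\
of~(\ref{word}) vanishes, whereas the l.h.s.\ is a nonzero differential
operator applied to $\delta_{wy}$. This contradiction proves~(I).

\step{b}{Consistency around an edge}

Put $m=m_{ij}$. We apply~(\ref{word}) to the word $(s_is_j)^m=1$, near the
point $y$. The two polynomials must coincide, which means that
\begin{equation}
\label{YB}
Y(P_i)=Y(P_j),\qquad Y(P)=\prod_{w\in W_{ij}}(wP)^{\e(w)}.
\end{equation}
There are three possibilities for each of $P=P_i,P_j$:
\begin{itemize}
\item Some reflection of $W_{ij}$ fixes $P$. Then $Y(P)=1$.
\item No reflection fixes $P$, but $\sigma P=-P$ for a reflection $\sigma$.
Then $P$ is a unit linear form vanishing on the mirror of $\sigma$. The number
$m$ is odd, since otherwise the reflection in the perpendicular mirror would
fix $P$. Hence $Y(P)=(-1)^m=-1$. For odd $m$ the rotations permute the mirrors
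transitively.
\item Neither of the above holds. Then there is no cancellation in $Y(P)$,
and its zeros are the hyperplanes $\rho P=0$, where $\rho$ is a rotation.
\end{itemize}
Therefore~(\ref{YB}) implies that either (A) holds or $P_j=\pm\rho P_i$. It
remains to exclude the case
\begin{equation}
\label{bad}
P_j=-\rho P_i,\qquad\text{with neither (A) nor (B) valid.}
\end{equation}

\step{c}{The geometry of the remaining case}

Write $\ell^\vee(k)=\ell(-k)$. The adjoint symbols are
$P_l^*=(s_lP_l)^\vee$. Thus each of (A), (B) and~(\ref{bad}) holds for a
problem if and only if it holds for the adjoint. Passing to the adjoint if the
edge is attracting, we may assume that $\f_{ij}+\f_{ji}\le\pi$. This is the
only use of the adjoint in this section.

In the case~(\ref{bad}) the vector $\vb_i$ lies on no mirror, so $W_{ij}$ acts
freely on the orbit of $P_i$. The mirrors of $W_{ij}$ divide space into $2m$
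wedges, which we regard as sectors in the plane of $n_i,n_j$. Let $S_0$ be the
sector containing $C$. Let $\ell_0=\g-v\cdot k$ be the element of the orbit
for which $\vb\in S_0$. We associate $w\ell_0$ with the sector $w^{-1}S_0$.
Then $w\ell_0$ and $s_lw\ell_0$ correspond to adjacent sectors, separated by
the image under $w^{-1}$ of the ray of $\Sigma_l$.

Write $P_i=w_i\ell_0$ and $-P_j=w_j\ell_0$, where $\e(w_i)=\e(w_j)$. Let $r_i$
be the image of the ray of $\Sigma_i$ under $w_i^{-1}$, and define $r_j$
similarly. These rays are distinct, because the two rays bounding $S_0$ lie in
different orbits. Measure angles from $\vb$, in the orientation for which the
sector of $P_i$ lies on the positive side of $r_i$. Then $r_i$ has the angle
$-\f_{ij}$ and $r_j$ has the angle $\f_{ji}-\pi$. Since $w_i$ and $w_j$ have
the same parity, the sector of $-P_j$ lies on the negative side of $r_j$. Now
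\[
-\pi<\f_{ji}-\pi<-\f_{ij}<0 .
\]
Hence the region $S$ between $r_j$ and $r_i$ lies in an open half-plane $U_+$
bounded by the line $\R\vb$. We also write $U_+$ for the corresponding
half-space.

Let $X_0$ consist of the elements of the orbit whose sectors are not in $S$,
and let $D_0$ be their product. The only elements of $X_0$ which $s_i$ and
$s_j$ carry out of $X_0$ are $P_i$ and $-P_j$, respectively. So $D_0/P_l$ is
invariant under $s_l$, and by~(\ref{odd}) the distribution $D_0(\d)f$ is odd
under both $s_i$ and $s_j$. Choose a ball ${\cal B}$, centred at an interior
point of the edge, in which $C$ coincides with $S_0$. For $y\in{\cal B}\cap C$
it follows that
\begin{equation}
\label{D0f}
D_0(\d)f=\sum_{w\in W_{ij}}\e(w)(wD_0)(\d)\delta_{wy}\qquad{\rm in}\ {\cal B}.
\end{equation}

\step{d}{Exclusion of the remaining case}

Put $r=1$ if $-\ell_0$ is not in the orbit. Otherwise $-\ell_0=\sigma\ell_0$
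for some $\sigma$, which is a reflection because (B) fails. In that case we
put $r=2$, and we note that $\sigma$ preserves $U_+$.

The sectors which are not contained in $U_+$ form a chain of adjacent sectors.
This chain includes $S_0$, avoids $S$, and for $r=2$ is invariant under
$\sigma$. If $w^{-1}S_0$ belongs to the chain, then $w\ell_0\in X_0$, and for
$r=2$ also $-w\ell_0\in X_0$. We can therefore define
\[
\psi_w=\frac{D_0}{(w\ell_0)^r}(\d)\,f .
\]
If the sector of $s_lw\ell_0$ also belongs to the chain, then $(w\ell_0)^r$
divides $D_0/P_l$, and~(\ref{odd}) gives $\psi_{s_lw}=-s_l\psi_w$. Thus
$\psi_1=\e(w)w^{-1}\psi_w$ along the chain. Each $\psi_w$ vanishes near
$\Cb\setminus\{y\}$. Consequently, within ${\cal B}$, the distribution
$\psi_1$ vanishes on the chain except at the points $wy$.

Take a thin cylinder $Z\subset{\cal B}$ through the centre of ${\cal B}$, with
axis parallel to $v$, whose two ends lie in the sectors containing $\pm\vb$.
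These sectors belong to the chain. Take $y$ so close to the centre that all
the points $wy$ lie in $Z$, away from the ends, and such that none lies on
$\d U_+$. The distribution $\psi_1$ vanishes near both ends. Also
$\ell_0(\d)^r\psi_1$ equals~(\ref{D0f}), and this is an ordinary differential
equation in the direction $v$. Hence, in $Z$, the support of $\psi_1$ is
contained in compact segments parallel to $v$ through the points $wy$.

Each segment lies either inside or outside $U_+$. The Laplace transform of the
part of $\psi_1$ in $Z\cap U_+$ is entire. It follows that $\ell_0(k)^r$
divides
\begin{equation}
\label{div}
\sum_{w:\ wy\in U_+}\e(w)(wD_0)(k)\,e^{-k\cdot wy}.
\end{equation}
This holds for all $y$ in a small open set, on which the range of summation is
constant. Choose $w$ with $wS_0\subset S$. This $w$ occurs in~(\ref{div}), and
$\ell_0\notin wX_0$, so $\ell_0^r$ does {\em not} divide $wD_0$.

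Let $k$ be a generic point of the hyperplane $\ell_0=0$, and regard the terms
of~(\ref{div}) as functions of $y$. If $r=1$, the hyperplane is not a mirror,
so the exponentials are distinct. Then each coefficient vanishes, and $\ell_0$
divides $wD_0$. If $r=2$, the exponentials coincide only in the pairs
$w,\sigma w$, and the two terms of a pair are opposite reflections of each
other. The derivative of such a pair with respect to $k$, in the direction
$v$, is
\[
2\e(w)\big[v\cdot\nabla(wD_0)-(v\cdot wy)\,wD_0\big]e^{-k\cdot wy}.
\]
Distinct exponentials are linearly independent over the polynomials in $y$.
So both $wD_0$ and its normal derivative vanish on the hyperplane, and
$\ell_0^2$ divides $wD_0$. In both cases we have a contradiction. This
proves~(II).

\section{The Construction of the Solution}

We now assume (I) and (II). As noted above, these conditions then hold for the
adjoint as well, so everything proved in this section applies to both
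problems.

\step{a}{The polynomial $D$}

Consider formal integer combinations of symbols $[\ell]$, where $\ell$ runs
over the affine functions in the orbits of the $P_j$. Put
$B(s_j)=[P_j]-[s_jP_j]$, which is zero for a Dirichlet face. We extend $B$ to
$W$ by the rule $B(ww')=B(w)+wB(w')$. This is legitimate because the rule
respects the defining relations. Indeed, it assigns zero to $s_j^2$, and to
$(s_is_j)^{m_{ij}}$ it assigns
\[
\sum_{w\in W_{ij}}\e(w)[wP_i]-\sum_{w\in W_{ij}}\e(w)[wP_j].
\]
Both sums vanish in case (A), and they are equal in case (B).

The average $a=|W|^{-1}\sum_wB(w)$ satisfies $a-wa=B(w)$. Hence the
coefficients of $a$ on any one orbit differ by integers. Subtracting the
smallest coefficient on each orbit, we make them nonnegative integers without
changing $a-wa$. Then $a-[P_j]$ is invariant under $s_j$, and for an oblique
face the coefficient of $[P_j]$ is at least one. The list $X$ with the
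multiplicities $a$ has the property stated in Theorem~2.

We also need a count at an edge between two oblique faces. Let $m=m_{ij}$,
$\xi=\pi/m$ and $\varrho=s_is_j$. We claim that there is a list of
$(\f_{ij}+\f_{ji})/\xi$ functions from the orbits of $P_i,P_j$ which, for
$l=i,j$, is permuted by $s_l$ after $P_l$ has been removed. Measure angles
from the ray of $\Sigma_i$. Then $\vb_i$ and $\vb_j$ have the angles $\f_{ij}$
and $\xi-\f_{ji}$, and $s_i,s_j,\varrho$ send an angle $\theta$ to $-\theta$,
$2\xi-\theta$, $\theta-2\xi$. Within an orbit, a function is determined by its
angle. In case (A) we have $\f_{ij}=p\xi$ and $\f_{ji}=p'\xi$ with integers
$p,p'$, and we take
\[
\varrho^nP_i\quad(0\le n<p),\qquad\varrho^{-n}P_j\quad(0\le n<p').
\]
In case (B) we have $\f_{ij}+\f_{ji}=(2p+1)\xi$ and $P_j=\varrho^pP_i$, and we
take
\[
\varrho^nP_i\quad(0\le n\le p),\qquad s_i\varrho^nP_i\quad(1\le n\le p).
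\]
The required symmetries can be read off from the angles.

Apply this claim to the adjoint problem, and then replace each $\ell$ by
$\ell^\vee$. We obtain a list $X'$ of $2m-(\f_{ij}+\f_{ji})/\xi$ functions,
which is permuted by $s_l$ after $s_lP_l$ has been removed. Therefore
\begin{equation}
\label{count}
W_{ij}\ \text{permutes the combined list}\ X+X',\qquad\text{and}\quad
|X'|<m\ \text{if the edge is attracting.}
\end{equation}

\step{b}{The images in an extended space}

We will use the following notations:
\begin{itemize}
\item $\g^{(1)},\dots,\g^{(b)}$ are the distinct constants among the $\g_j$.
\item $L\in\R^b$, $L_*=L_1+\dots+L_b$, and $z=(x,L)$. The group $W$ acts on
$x$ only.
\item For $\ell=\g^{(c)}-v\cdot k$ we put
$\tilde\ell=\d_{L_c}-v\cdot\nabla_x$. This is the derivative along the vector
$d_\ell=(-v,e_c)$. The tilde is extended to products, with $\tilde1=1$.
\item For a set $J$ of faces, $C_J=\{x:\ n_j\cdot x>0,\ j\in J\}$.
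\end{itemize}
If $X=\{\ell_1,\dots,\ell_M\}$, define the measure $\E$ by
\[
\langle\E,\phi\rangle=\int_{\R_+^M}d\tau\,
\phi(\tau_1d_{\ell_1}+\dots+\tau_Md_{\ell_M}).
\]
It is supported in the cone $\{L_c\ge0,\ |x|\le L_*\}$. Applying
$\tilde\ell_n$ to $\E$ removes $\ell_n$ from the list, so $\tilde D\E=\delta$.
Define
\begin{equation}
\label{F}
\F_y=\E*\Phi_y,\qquad
\Phi_y=\sum_{w\in W}\e(w)\,(w\tilde D)\,\delta_{(wy,0)},\qquad y\in C.
\end{equation}
The term $w=1$ of $\F_y$ is $\delta_{(y,0)}$.

The measure $\tilde P_j\E$ is invariant under $s_j$. Moreover,
\begin{equation}
\label{alt}
\sum_{w\in W_{ij}}\e(w)\,w\E=0\qquad\text{for an attracting edge.}
\end{equation}
Indeed, by~(\ref{count}) we have $\E=\tilde D'\E'$, where $D'$ is the product
of $X'$ and $\E'$ is the $W_{ij}$-invariant measure of the list $X+X'$. The
polynomial $\sum\e(w)w\tilde D'$ vanishes on $m$ mirrors and has degree less
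than $m$, so it is zero.

We call a distribution $f(x,L)$ {\em balanced on} $J$ if $\tilde P_jf$ is odd
under $s_j$ for $j\in J$, and $\sum_{w\in W_{ij}}wf=0$ for every attracting
edge with $i,j\in J$. Since $w\Phi_y=\e(w)\Phi_y$, the two properties of $\E$
just established show that $\F_y$ is balanced on the set of all faces.

\step{c}{Splines}

By a {\em spline} we mean a finite sum of derivatives of measures, each of
which has a polynomial density on a closed convex polyhedron of any dimension.
The measure $\E$ is a multivariate truncated power. Such a measure is a
spline, and its polyhedra can be taken to be cones with vertex at the
origin~\cite{Dahmen}. Thus $\F_y$ is a spline too.

For a spline $f$ and a point $z$, let $f^{[z]}$ be obtained by replacing each
polyhedron by its tangent cone at $z$, and by discarding the polyhedra which
do not contain $z$. Then $f^{[z]}=f$ near $z$. We need two facts.

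(S1) {\em The support of $f^{[z]}$ is a cone with vertex $z$. If $f$ satisfies
near $z$ a homogeneous linear identity, built from derivatives and from
isometries fixing $z$, then $f^{[z]}$ satisfies it everywhere.} Indeed,
$f^{[z]}$ is a finite sum of distributions homogeneous about $z$, of integer
degrees, and so is the expression occurring in such an identity. If a test
function is dilated about $z$, the value of such a sum on it is a Laurent
polynomial in the dilation factor. Hence, if the sum vanishes on an open set,
it vanishes on all dilates of this set.

(S2) {\em The support of a spline is a finite union of closed convex
polyhedra.} Indeed, choose an arrangement of hyperplanes for which every
polyhedron of $f$ is a union of cells. Then $f^{[z]}$ depends only on the
relatively open cell containing $z$. By (S1), $z\notin\supp f$ if and only if
$f^{[z]}=0$. So the support is a closed union of cells.

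\step{d}{An energy argument}

\noindent
{\bf Lemma.} {\it Let $f$ be a spline which is balanced on $J$. If $\supp f$
does not meet $\overline{C_J}\times\{L_*<\lambda\}$, then $f=0$ on the whole
of $\R^N\times\{L_*<\lambda\}$.}

\medskip
To prove this, let $\vartheta(L)$ be a mollifier supported in
$\sum|L_c|<\epsilon$, and put $u=(G_t\otimes\vartheta)*f$. For $t>0$ this is a
smooth solution of the heat equation in $x$, and all its derivatives grow at
most polynomially in $z$. It satisfies $\tilde P_ju=0$ on the faces of $C_J$.
It vanishes on the attracting edges, since $W_{ij}$ fixes $\Sigma_{ij}$
pointwise. Let $\chi$ be a smooth, bounded, nonincreasing function which is
positive precisely for $L_*<\lambda-2\epsilon$, and put
\[
I(t)=\int_{C_J\times\R^b}\omega u^2,\qquad
\omega=\chi(L_*)\exp\big(-\sqrt{1+|z|^2}\,\big).
\]
Disjoint closed polyhedra are a positive distance apart. By (S2), this applies
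to $\supp f$ and $\overline{C_J}\times\{L_*\le\lambda-\epsilon\}$. The decay
of $G_t$ then gives $I(t)\to0$ as $t\to0$.

On an oblique face write $v_j/\kappa_j=n_j+T_j$, with $T_j$ tangential. The
boundary condition gives
\[
-2u\,n_j\cdot\nabla u=T_j\cdot\nabla(u^2)-\kappa_j^{-1}\d_{L_c}(u^2).
\]
We integrate by parts in $C_J$, and then along the faces and in $L$. The
component of $T_i$ along the ray of $\Sigma_i$ issuing from $\Sigma_{ij}$ is
$\cot\f_{ij}$. Hence, with integration over $L$ understood,
\[
I'=-2\int\omega|\nabla u|^2-2\int u\nabla\omega\cdot\nabla u
+\sum_{\rm oblique}\int_{\Sigma_j}
\big(\kappa_j^{-1}\d_{L_c}\omega-T_j\cdot\nabla\omega\big)u^2
+\sum_{\rm edges}\mu_{ij}\int_{\Sigma_{ij}}\omega u^2 .
\]
The faces and edges here are those of $C_J$. Dirichlet faces and their edges
do not contribute, because $u$ vanishes there. Each edge term is nonpositive,
since either $\mu_{ij}\le0$ or $u=0$. Also $|\nabla_x\omega|\le\omega$, and
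$\d_{L_c}\omega\le\omega$ because $\chi'\le0$.

Choose a vector $\zeta$ with $\zeta\cdot n_j\ge1$ for all $j\in J$. The
divergence theorem for $\omega u^2\zeta$ bounds $\int_{\d C_J}\omega u^2$ by a
constant times $\int\omega(u^2+|u||\nabla u|)$. Absorbing the gradient in the
first term, we find $I'\le{\rm const}\cdot I$. Hence $I=0$.

Thus $u=0$ for $x\in C_J$ and $L_*<\lambda-2\epsilon$. But $u$ is analytic in
$x$, so it vanishes for {\em all} $x\in\R^N$ and these $L$. Letting $t\to0$
and $\epsilon\to0$ proves the lemma.

\step{e}{The images stay outside the cone}

We claim that
\begin{equation}
\label{out}
\supp\big(\F_y-\delta_{(y,0)}\big)\ \text{does not meet}\ \Cb\times\R^b .
\end{equation}
This support is contained in the union of the cones
$\{L_c\ge0,\ |x-wy|\le L_*\}$ with $w\ne1$, and $wy\notin\Cb$ for such $w$. So
if~(\ref{out}) fails, the intersection contains a point $z_0=(x_0,L^0)$ at
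which $L_*$ takes its least value $\lambda$, and $\lambda>0$.

Let $J$ be the set of faces containing $x_0$, and let $f=\F_y^{[z_0]}$. By
(S1), $f$ is balanced on $J$. By the choice of $z_0$, the support of $f$
avoids $\overline{C_J}\times\{L_*<\lambda\}$ near $z_0$. Since this support is
a cone with vertex $z_0$, it avoids this set altogether. The lemma now gives
$f=0$ for all $x$ and all $L_*<\lambda$.

On the other hand, $\tilde D\F_y=\Phi_y$ vanishes near $z_0$, so $\tilde Df=0$
everywhere. Each factor $\tilde\ell$ is a derivative along a direction in
which $L_*$ increases. A distribution annihilated by such a derivative, and
vanishing for $L_*<\lambda$, is zero. Removing the factors one at a time, we
find $f=0$. Then $z_0$ is not in the support, which is a contradiction.

\step{f}{The images recede from the cone}

We next show that there is a constant $c$, independent of $y$, such that
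\begin{equation}
\label{far}
|x|+|L|\le c\,\big(\dist(x,\Cb)+|y|\big)\qquad{\rm on}\ \supp\F_y .
\end{equation}
Let $z_0=(x_0,L^0)$ be a unit vector in $\Cb\times\R^b$, and let $J$ be the
set of faces containing $x_0$. The polyhedra of $\E$ are cones with vertex at
the origin. Hence $\E=\E^{[z_0]}$ on an open cone $\Gamma(z_0)$ containing
$z_0$, and $\E^{[z_0]}$ is annihilated by a power of the derivative along
$z_0$. By (S1), $\E^{[z_0]}$ inherits the invariance of $\tilde P_j\E$ and the
identity~(\ref{alt}) for indices in $J$. So the spline $f=\E^{[z_0]}*\Phi_y$
is balanced on $J$, and it is polynomial in the direction $z_0$.

Take $z\in\overline{C_J}\times\R^b$. For large $s$, the point $z+sz_0$ lies in
$\Cb\times\R^b$, and all the points $z+sz_0-(wy,0)$ lie in $\Gamma(z_0)$.
By~(\ref{out}), $f=\F_y=0$ near $z+sz_0$. Being polynomial along $z_0$, the
spline $f$ also vanishes near $z$. The lemma, applied for every $\lambda$,
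gives $f=0$. Therefore $\F_y$ vanishes near any point $z$ for which all the
points $z-(wy,0)$ lie in $\Gamma(z_0)$.

By compactness there is a $\delta>0$ such that, for every nonzero
$z'\in\Cb\times\R^b$, the ball of radius $\delta|z'|$ about $z'$ lies in one
of the cones $\Gamma(z_0)$. Let $z'$ be the point of $\Cb\times\R^b$ nearest
to $z=(x,L)$. If $z\in\supp\F_y$, we must have
$\delta|z'|\le\dist(x,\Cb)+|y|$. This proves~(\ref{far}).

\step{g}{The kernel}

The image distribution is
\begin{equation}
\label{fy}
f_y(x)=\int_{\R^b}dL\,\exp\Big(-\sum_{c=1}^b\g^{(c)}L_c\Big)\,\F_y(x,L).
\end{equation}
By~(\ref{far}), $L$ is bounded on the support when $x$ is bounded. So $f_y$ is
well defined, grows at most exponentially, and depends on the $\g^{(c)}$ as an
entire function. The integration turns $\tilde P_j$ into $P_j(\d)$, hence
$f_y$ satisfies~(\ref{odd}). By~(\ref{out}) and~(\ref{far}), $f_y=\delta_y$
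near $\Cb$. The problem is therefore solvable by images, and so is its
adjoint. This completes the proof of Theorem~1.

Since $\F_y$ is balanced, $K=G_t*f_y$ vanishes for $x$ on an attracting edge.
For $x\in\Cb$ and $x'\in\supp(f_y-\delta_y)$, Eqs.~(\ref{out})
and~(\ref{far}) give $|x-x'|\ge c_y(1+|x|+|x'|)$ with $c_y>0$. Thus
$K-G_t(x-y)$ and its derivatives decay on $\Cb$ faster than any exponential,
and they tend to zero as $t\to0$ with any exponential weight.

If $\ell(\eta)>0$ for all $\ell\in X$, then
$\exp(-\eta\cdot x-\sum\g^{(c)}L_c)\,\E$ is a finite measure. For
${\rm Re}\,k=\eta$, the integral of $\exp(-k\cdot x-\sum\g^{(c)}L_c)$ against
$\E$ equals $1/D(k)$. Taking the Laplace transform of~(\ref{F}), and
inverting it after multiplication by $e^{tk\cdot k}$, we
obtain~(\ref{kernel}).

\step{h}{The representation of the solution}

Let $u^*$ vanish on the Dirichlet faces. On an oblique face,
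\[
u\,n_j\cdot\nabla u^*-u^*n_j\cdot\nabla u
=\kappa_j^{-1}\big(u^*P_j(\d)u-uP_j^*(\d)u^*\big)+T_j\cdot\nabla(uu^*).
\]
Hence, if also $P_j^*(\d)u^*=0$ on the oblique faces, and the products decay
at infinity,
\begin{equation}
\label{green}
\int_C(u^*\Delta u-u\Delta u^*)=
\sum_{\rm oblique}\frac1{\kappa_j}\int_{\Sigma_j}u^*P_j(\d)u
+\sum_{\rm Dirichlet}\int_{\Sigma_j}u\,n_j\cdot\nabla u^*
+\sum_{\rm edges}\mu_{ij}\int_{\Sigma_{ij}}uu^* .
\end{equation}
The last sum is over the edges between oblique faces. Take
$u^*=K^*(\cdot,x,t-\tau)$, where $K^*$ is the kernel of the adjoint problem.
This function vanishes on the edges with $\mu_{ij}<0$, since these are
attracting for the adjoint. If $u$ solves the heat equation, the l.h.s.\
of~(\ref{green}) is the $\tau$-derivative of $\int_Cuu^*$.

For $u=K(\cdot,y,\tau)$ the r.h.s.\ vanishes. Comparing the limits $\tau\to0$
and $\tau\to t$, we find $K^*(y,x,t)=K(x,y,t)$. For a general solution $u$,
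integration of~(\ref{green}) over $0<\tau<t$ now gives~(\ref{rep}).

It remains to prove existence. For $\phi\in C_c^\infty(\R^N)$ supported in
$\Cb$, put $E\phi=\int_Cdy\,\phi(y)f_y$. By~(\ref{F}) and~(\ref{far}), this is
a smooth function whose derivatives grow at most exponentially. It equals
$\phi$ in $C$. By Borel's lemma there is a smooth function $u_1$, supported
near the supports of the $g_j$, which satisfies the boundary conditions and
for which $\phi_\tau=(\d_\tau-\Delta)u_1$ vanishes to infinite order on
$\d C$. We extend $\phi_\tau$ by zero outside $C$. Then
\[
u=u_1+G_t*Eu_0-\int_0^td\tau\,G_{t-\tau}*E\phi_\tau
\]
solves~(\ref{cone}) and vanishes on the attracting edges. This completes the
proof of Theorem~2.

\head{The long-time asymptotics}

Let all $\g_j>0$ and take $\eta=0$ in~(\ref{kernel}). The integrand is the
product of $e^{tk\cdot k}$, of $\Psi(k)=e^{k\cdot x}/D(k)$, and of the
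alternating sum over $W$ of $\Psi^*(k)=D(k)e^{-k\cdot y}$. We may therefore
replace $\Psi$ by its own alternating sum, divided by $|W|$. An alternating
analytic function is divisible by $V$, so
\[
\sum_w\e(w)\Psi(wk)=|W|\,\frac{(V(\d_k)\Psi)(0)}{V(\d)V}\,V(k)
+O(|k|^{\nu+1}),
\]
and similarly for $\Psi^*$. Here $(V(\d_k)\Psi)(0)=H(x)$ and
$(V(\d_k)\Psi^*)(0)=(-1)^\nu H^*(y)$. Since $V$ is harmonic,
\[
\int_{\R^N}d\xi\,e^{-t|\xi|^2}V(\xi)^2=(\pi/t)^{N/2}(2t)^{-\nu}\,V(\d)V .
\]
Laplace's method now gives~(\ref{asy}), the terms of odd degree making no
contribution.

Along a ray $x=2t\zeta$ the critical point is $k=-\zeta$. If $\ell(-\zeta)>0$
for all $\ell\in X$, we can take $\eta=-\zeta$, whatever the signs of the
$\g_j$. This yields
\[
K(2t\zeta,y,t)=\frac{e^{-t|\zeta|^2}}{(4\pi t)^{N/2}}
\left[\sum_{w\in W}\e(w)\frac{(wD)(-\zeta)}{D(-\zeta)}e^{\zeta\cdot wy}
+O(t^{-1})\right].
\]

\section{The Diffusion-Convection Equation in the Orthant}

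\head{Physical significance}

With $\beta_j=0$, Eqs.~(\ref{orth}) are the backward equations of a Brownian
motion with covariance $2A$ and drift $\alpha$, which is pushed in the
direction $Re_j$ on the face $x_j=0$. Such processes describe the gaps between
colliding particles, and the queue lengths of a network in heavy traffic. The
constants $\beta_j>0$ represent partial absorption. The adjoint problem is the
Fokker--Planck equation, and the variables $L$ of section~III play the role of
boundary local times.

\head{Arbitrary convection and absorption}

By~(\ref{red}), $n_i\cdot n_j=A_{ij}$. Thus condition (I) reads
\begin{equation}
\label{A}
A_{ij}=-\cos(\pi/m_{ij}),\qquad i\ne j.
\end{equation}
Suppose that all faces are oblique. Projecting $v_j$ on the plane of
$n_i,n_j$, we find
\begin{equation}
\label{Rphi}
R_{ij}=\frac{v_j\cdot n_i}{v_j\cdot n_j}
=\frac{\sin(\pi/m_{ij}-\f_{ji})}{\sin\f_{ji}} .
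\end{equation}
Case (B) requires $\g_i=\g_j$, whereas case (A) does not involve these
constants. Case (A) means that $\vb_i$ and $\vb_j$ lie on mirrors. Hence {\em
the problem~(\ref{orth}) and its adjoint are solvable by images for all
$\alpha$ and $\beta$ if and only if~(\ref{A}) holds and}
\begin{equation}
\label{R}
R_{ij}=-\frac{\sin\big((p_{ij}-1)\pi/m_{ij}\big)}{\sin(p_{ij}\pi/m_{ij})},
\qquad p_{ij}\in\{1,\dots,m_{ij}-1\},\qquad i\ne j .
\end{equation}
The integers $p_{ij}$ can be chosen independently, so each finite Coxeter
group carries $\prod_{i<j}(m_{ij}-1)^2$ such matrices. The problem remains
solvable if any of the faces are made Dirichlet faces.

In this family one can take $D=\prod_jD_j$. Here $D_j$ is the product of the
distinct functions which can be reached from $P_j$ by successive reflections
$s_l$, without using the step from $P_j$ to $s_jP_j$. This follows from
section~III(a), applied to the problem in which all faces other than
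$\Sigma_j$ are Dirichlet faces.

\head{Reflected Brownian motion}

Assume (I) and (II), let all faces be oblique with $\beta_j=0$, and suppose
that no edge is attracting. In the family~(\ref{R}) the last condition is
$p_{ij}+p_{ji}\le m_{ij}$. By~(\ref{Rphi}),
\[
R_{ij}+R_{ji}-2A_{ij}=-\mu_{ij}\sin(\pi/m_{ij})\ge0 .
\]
Thus $x\cdot Rx>0$ for every nonzero $x\ge0$. By the theorem of the
alternative, every principal submatrix of $R$ maps some positive vector to a
positive vector. Under this condition the semimartingale reflected Brownian
motion $Z_t$ exists and is unique in law~\cite{TW}.

For $q_0$ smooth and compactly supported in the open orthant, the solution $q$
of Theorem~2 with $g_j=0$ is smooth up to the boundary and has bounded
derivatives. It\^o's formula shows that $q(Z_\tau,t-\tau)$ is a martingale, so
$q(x,t)$ is the expectation of $q_0(Z_t)$. Eq.~(\ref{rep}) for the solution
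$q=1$ shows that the kernel has total mass one. Hence $K$, written in the
variables of~(\ref{orth}), is the transition density of $Z_t$.

For example, take a Dynkin diagram of type $A$, $D$ or $E$ with $N$ nodes. Put
$A_{ij}=-\frac12$ on its links and $A_{ij}=R_{ij}=0$ for unlinked pairs. On
each link choose
\[
(R_{ij},R_{ji})=(0,0),\quad(-1,0)\quad{\rm or}\quad(0,-1).
\]
Each of these $3^{N-1}$ processes has an explicit transition density for every
drift; for $E_8$ there are $2187$ of them. The choice $R=I$ can be approached
by time reversal~\cite{DM}, and a chain with all its links oriented in the
same way describes the gaps in the system of~\cite{Warren}. We are not aware
of an earlier formula for general orientations of the branched diagrams.

\head{Isotropic diffusion}

For $A=I$, the setting of~\cite{FbA}, all $m_{ij}=2$ and the list can be
completed. If $v_i$ has a nonzero $j$-th component, $j\ne i$, then (A) fails
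at $\Sigma_{ij}$. So $P_j=P_i$ if this component is positive, and
$P_j=s_is_jP_i$ if it is negative. The oblique faces therefore split into
blocks, and each $v_i$ has its nonzero components precisely in its own block.
Within a block the $P_j$ are either all equal or all different. Indeed,
$P_1=P_2\ne P_3$ would give $s_1P_1=s_2P_1$, which is false.

Consequently, the problem and its adjoint are solvable by images if and only
if, on each block,
\[
P_j=\g-v\cdot k\quad\text{for all}\ j,\qquad\text{or}\qquad
P_j=\g+s_jv\cdot k\quad\text{for all}\ j,
\]
where $v$ is positive on the block and zero elsewhere. The two types are
adjoint to each other. A block of the first type contributes the single factor
$\g-v\cdot k$ to $D$. A block of the second type contributes all the functions
obtained from $\g+v\cdot k$ by changes of sign of the $k_j$, except for
$\g+v\cdot k$ itself.

Finally, consider the quarter plane with
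\[
u_{x_1}+au_{x_2}=\g u\quad(x_1=0),\qquad
u_{x_1}+au_{x_2}=-\g u\quad(x_2=0),\qquad a>0,\quad\g\ne0 .
\]
Here $P_2=-s_1s_2P_1$, so~(\ref{YB}) holds. The functions
$(\g+\d_{x_1}-a\d_{x_2})\,e^{-t|k|^2}\sin k_1x_1\sin k_2x_2$ satisfy the
equation and both boundary conditions. The edge is not attracting and (II)
fails. By Theorem~1, no distribution of images solves this problem.

\begin{thebibliography}{99}
\bibitem{FbA} A.~S. Fokas and D. ben-Avraham, {\it A generalization of both
the method of images and of the classical integral transforms},
arXiv:cond-mat/0307020 (2003).
\bibitem{Fokas} A.~S. Fokas, IMA J. Appl. Math. {\bf67}, 559 (2002).
\bibitem{Keller1} J.~B. Keller, {\it The scope of the image method}, Comm.
Pure Appl. Math. {\bf6}, 505 (1953).
\bibitem{Bryan} G.~H. Bryan, Proc. London Math. Soc. {\bf22}, 424 (1891).
\bibitem{Keller2} J.~B. Keller, {\it Oblique derivative boundary conditions
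and the image method}, SIAM J. Appl. Math. {\bf41}, 294 (1981).
\bibitem{MF} D. Mantzavinos and A.~S. Fokas, European J. Appl. Math. {\bf26},
887 (2015).
\bibitem{DF} G. Dassios and A.~S. Fokas, Proc. R. Soc. A {\bf461}, 2721
(2005).
\bibitem{GSV} M.~G. Garroni, V.~A. Solonnikov and M.~A. Vivaldi, Ann. Scuola
Norm. Sup. Pisa (4) {\bf25}, 455 (1997).
\bibitem{Fr} S. Franceschi, J. Theoret. Probab. {\bf34}, 1775 (2021).
\bibitem{Gaudin} M. Gaudin, Phys. Rev. A {\bf4}, 386 (1971).
\bibitem{Gutkin} E. Gutkin, Duke Math. J. {\bf49}, 1 (1982).
\bibitem{HO} G.~J. Heckman and E.~M. Opdam, Ann. of Math. {\bf145}, 139
(1997).
\bibitem{Warren} J. Warren, Electron. J. Probab. {\bf12}, 573 (2007).
\bibitem{SS} T. Sasamoto and H. Spohn, Electron. J. Probab. {\bf20}, no.~87
(2015); arXiv:1411.3142.
\bibitem{DM} A.~B. Dieker and J. Moriarty, Electron. Commun. Probab. {\bf14},
1 (2009); arXiv:0712.0844.
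\bibitem{VW} S.~R.~S. Varadhan and R.~J. Williams, Comm. Pure Appl. Math.
{\bf38}, 405 (1985).
\bibitem{Coxeter} H.~S.~M. Coxeter, Ann. of Math. {\bf35}, 588 (1934).
\bibitem{Lewy} H. Lewy, Bull. Amer. Math. Soc. {\bf52}, 737 (1946).
\bibitem{Stoker} J.~J. Stoker, Quart. Appl. Math. {\bf5}, 1 (1947).
\bibitem{Dahmen} W. Dahmen, SIAM J. Numer. Anal. {\bf17}, 179 (1980).
\bibitem{TW} L.~M. Taylor and R.~J. Williams, Probab. Theory Related Fields
{\bf96}, 283 (1993).
\end{thebibliography}

\end{document}
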